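\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{explemma}[equation]{Exponential Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Cl}{\mathscr C}
\newcommand{\avg}[1]{\langle #1\rangle_I}

\title[Lacunary Walsh-Fourier Series]{An Elementary Proof of the Convergence of Lacunary Walsh-Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42C10. Secondary: 42A20, 42B25, 60G42}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Do and Lacey that lacunary Walsh-Fourier partial sums converge almost everywhere for functions in $L(\log\log L)(\log\log\log L)$, with both of the accompanying maximal inequalities. Di Plinio's improvement of the triple logarithm to a quadruple logarithm is included. No time-frequency analysis is used. The argument combines (1) Paley's formula for a partial sum as a martingale transform, (2) the ordinary Calder\'on-Zygmund decomposition, and (3) a union bound over the frequencies. The union bound is controlled by two classical inequalities, each proved here in a few lines.
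\end{abstract}

\maketitle

\section{Introduction}

Write $n=\sum_{k\ge0}\varepsilon_k(n)2^k$ for the binary expansion of an integer $n\ge 0$. The Walsh functions on $[0,1)$, and the Walsh-Fourier partial sums of an integrable function $f$, are
\[
W_n(x):=\prod_{k\ge0}\bigl(\operatorname{sign}\sin(2^{k+1}\pi x)\bigr)^{\varepsilon_k(n)},
\qquad S_nf:=\sum_{m=0}^{n}\widehat f(m)W_m ,
\]
where $\widehat f(m)=\int_0^1 fW_m\,dx$. We consider these sums along a sequence of positive integers $\{n_j : j\ge1\}$ which is \emph{lacunary}, meaning that $\alpha:=\inf_j n_{j+1}/n_j>1$. The associated maximal operator is
\[
\Cl f:=\sup_j|S_{n_j}f| .
\]

In the trigonometric system, Konyagin \cite{K05} showed that no subsequence of partial sums converges almost everywhere for all functions in a class $\phi(L)$ with $\phi(u)=o(u\log\log u)$. He conjectured \cite{K06} that $L\log\log L$ suffices for lacunary subsequences. In the Walsh system, Do and Lacey \cite{DL} came within a triple logarithm of this class. Lie \cite{L12} did the same in the trigonometric system, and Di Plinio \cite{DP} reduced the loss to a quadruple logarithm in both.

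The purpose of this paper is to give an elementary proof of the Walsh results. Following \cite{DL}, we put $\log_+u:=27+\max(0,\log u)$, so that all the iterated logarithms below are bounded away from zero. Implied constants depend at most on $\alpha$.

\begin{theorem}\label{t.main}
Suppose that $\{n_j\}$ is lacunary. Then $S_{n_j}f\to f$ almost everywhere whenever
\[
\int_0^1|f|(\log\log_+|f|)(\log\log\log_+|f|)\,dx<\infty ,
\]
and the maximal operator satisfies
\begin{align}
\|\Cl f\|_{1,\infty}&\lesssim\|f\|_{L(\log\log_+L)(\log\log\log_+L)} ,\label{e.weak}\\
\|\Cl f\|_{1}&\lesssim\|f\|_{L(\log_+L)(\log\log_+L)} .\label{e.strong}
\end{align}
In the convergence statement and in \eqref{e.weak}, the factor $\log\log\log_+$ may be replaced by the smaller factor $\log\log\log\log_+$.
\end{theorem}

The last sentence is Di Plinio's refinement, and the rest is the main theorem of \cite{DL}. Both earlier proofs take place in the Walsh phase plane. Do and Lacey use the density, size and tree lemmas, a multi-frequency Calder\'on-Zygmund decomposition in the sense of Nazarov-Oberlin-Thiele \cite{NOT}, Antonov's approximation lemma \cite{A}, and the extrapolation theory of Carro-Mart\'in \cite{CM}. Di Plinio's proof is the simpler of the two, and the closest to ours. It dispenses with density and with Antonov's lemma. It still passes to a model sum over bi-tiles, splits this into forests by the size lemma, regroups the forests by an argument of Fefferman, and sums tree estimates over all sizes. The resulting exponential inequality for the model sum is applied to a multi-frequency projection of $f$.

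We keep two ideas from these papers. One, from \cite{DL}, is to apply Zygmund's inequality for lacunary coefficients on each Calder\'on-Zygmund interval. The other, from \cite{DP}, is to offset the loss in that inequality by an exponential estimate. The simplification comes from treating each frequency by itself. Off the exceptional set, the $j$th partial sum of the bad part of $f$ is, up to sign, a martingale transform of a \emph{bounded} step function $h_j$. Zygmund's inequality bounds $\sum_j\|h_j\|_2^2$. We therefore need the exponential estimate only for a single martingale transform, and can add the results over $j$.

Martingale transforms are treated in \S\ref{s.mart}, and the argument just described is in \S\ref{s.dist}. The Theorem follows in \S\ref{s.strong} and \S\ref{s.weak}, by splitting $f$ according to its size. Beyond basic measure theory and the first properties of Walsh functions, we assume only Doob's $L^2$ inequality and the convergence of dyadic averages. Some comments are collected in \S\ref{s.final}.

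The norms in the Theorem have their usual meaning.

\begin{definition}
For an Orlicz function $\psi$, the Luxemburg norm is
\[
\|f\|_{\psi(L)}:=\inf\Bigl\{C>0 : \int_0^1\psi(|f|/C)\,dx\le1\Bigr\}.
\]
Also, $\|f\|_{1,\infty}:=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|$.
\end{definition}

\section{Partial Sums and Martingale Transforms}\label{s.mart}

Choose an integer $r$ with $\alpha^r\ge2$, and split the indices $j$ into residue classes modulo $r$. It is enough to prove the Theorem for each class, so from now on we assume that $n_{j+1}\ge2n_j$. The integers $k_j$ defined by
\[
2^{k_j}\le n_j<2^{k_j+1}
\]
are then strictly increasing. Null sets are ignored throughout.

Let $\avg{f}$ be the average of $f$ over an interval $I$. Let $E_kf$ be the function equal to $\avg f$ on each dyadic interval $I$ of length $2^{-k}$. Then $E_k$ is the projection onto the span of $\{W_m : m<2^k\}$. We have $E_kf\to f$ almost everywhere for $f\in L^1$, and Doob's inequality states that $\|\sup_k|E_kf|\|_2\le2\|f\|_2$. These facts give the classical $L^2$ theory of lacunary sums.

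\begin{lemma}\label{l.L2}
If $f\in L^2$, then $\|\Cl f\|_2\le3\|f\|_2$, and $S_{n_j}f\to f$ almost everywhere.
\end{lemma}

\begin{proof}
The function $S_{n_j}f-E_{k_j}f$ is the projection of $f$ onto the frequencies in $[2^{k_j},n_j]$. These intervals are disjoint, so
\[
\int_0^1\sum_j|S_{n_j}f-E_{k_j}f|^2\,dx\le\|f\|_2^2 .
\]
Both claims now follow from the corresponding facts about $E_kf$.
\end{proof}

Define the martingale transforms
\[
T_n:=E_0+\sum_{k\ge0}\varepsilon_k(n)(E_{k+1}-E_k).
\]
Paley's formula \cite{P} reads
\begin{equation}\label{e.paley}
S_nf=W_n\,T_n(W_nf),\qquad f\in L^1 .
\end{equation}
Both sides are bounded operators on $L^1$, so it suffices to check this for $f=W_m$. The case $m=n$ is clear. Otherwise, let $k$ be the highest binary place at which $m$ and $n$ differ. Then $W_nW_m=W_\ell$ with $2^k\le\ell<2^{k+1}$, and the right side of \eqref{e.paley} is $\varepsilon_k(n)W_m$. This equals $S_nW_m$, because $\varepsilon_k(n)=1$ exactly when $m<n$.

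We need one estimate for $T_n$. It is a familiar inequality of John-Nirenberg type, which we verify directly by Burkholder's method \cite{B}.

\begin{explemma}\label{l.exp}
Let $h$ be real-valued, with $|h|\le1$. For all $n\ge0$ and $t\ge2$,
\[
|\{|T_nh|>4t\}|\le4e^{-t}\|h\|_2^2 .
\]
\end{explemma}

\begin{proof}
Set $u_k=E_kh$, $v_k=\frac14E_kT_nh$, and $X_k=(2-u_k^2)\cosh v_k$. We claim that $\int X_k$ is non-increasing in $k$.

On a dyadic interval $I$ of length $2^{-k}$, the pair $(u_k,v_k)$ has a constant value $(u,v)$. On the two halves of $I$, the pair $(u_{k+1},v_{k+1})$ equals $(u,v)\pm(d,\delta)$, where $|u|,|d|\le1$ and $\delta=\varepsilon_k(n)d/4$. We have $\cosh\delta\le1+d^2/16$, $|\sinh\delta|\le|d|/3$, and $|\sinh v|\le\cosh v$. Hence
\begin{align*}
\avg{X_{k+1}}&=(2-u^2-d^2)\cosh v\cosh\delta-2ud\sinh v\sinh\delta\\
&\le\bigl(2-u^2-d^2+\tfrac18d^2+\tfrac23d^2\bigr)\cosh v\le\avg{X_k},
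\end{align*}
which proves the claim.

Since $v_0=u_0/4$, we have $X_0\le(2-u_0^2)(1+u_0^2/16)\le2$, and so $\int X_k\le 2$ for all $k$. As $2-u_k^2\ge1$, it follows that
\[
\int(\cosh v_k-1)\le\int(2-u_k^2)(\cosh v_k-1)=\int X_k-2+\int u_k^2\le\|h\|_2^2 .
\]
When $2^k>n$ we have $v_k=\frac14T_nh$. Now use Chebyshev's inequality, noting that $\cosh t-1\ge e^t/4$ for $t\ge2$.
\end{proof}

\section{A Distributional Inequality}\label{s.dist}

Every part of the Theorem will be deduced from Lemma~\ref{l.L2} and the following estimate.

\begin{lemma}\label{l.key}
For bounded $f$ and $\lambda>0$,
\begin{equation}\label{e.key}
|\{\Cl f>\lambda\}|\lesssim\frac{\|f\|_1}{\lambda}\,\log\log_+\frac{\|f\|_\infty}{\lambda}.
\end{equation}
\end{lemma}

We first record the form of Zygmund's inequality \cite[Ch.~XII, 7.6]{Z} that we use. In the analysis of Boolean functions it is known as the level-one inequality, or Chang's inequality. The proof by convexity is standard; compare \cite{IMR}.

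\begin{proposition}\label{p.zyg}
Let $f\ge0$ be bounded, and let $I$ be a dyadic interval with $a:=\avg f>0$. Then
\[
\sum_{j\,:\,n_j|I|\ge1}\avg{fW_{n_j}}^2\le2a^2\log\frac{\|f\|_\infty}{a}.
\]
\end{proposition}

\begin{proof}
If $n_j|I|\ge1$, then $I$ is a union of dyadic intervals of length $2^{-k_j}$. On each of these, $W_{n_j}$ has mean zero, while $W_{n_i}$ is constant for every $i<j$. The Walsh functions in the sum are therefore independent symmetric signs on $I$.

Restrict $j$ to a finite set of these indices, and put
\[
c_j=a^{-1}\avg{fW_{n_j}},\qquad P=\sum_jc_jW_{n_j},\qquad\sigma=\sum_jc_j^2=a^{-1}\avg{fP}.
\]
Jensen's inequality for the probability measure $f\,dx/(a|I|)$ on $I$ gives
\[
e^{\sigma}\le a^{-1}\avg{fe^P}\le\frac{\|f\|_\infty}{a}\prod_j\cosh c_j\le\frac{\|f\|_\infty}{a}\,e^{\sigma/2}.
\]
Thus $\sigma\le2\log(\|f\|_\infty/a)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.key}]
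By considering the positive and negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$, we may assume that $f\ge0$. Put
\[
t:=\log\log_+(\|f\|_\infty/\lambda)>3 .
\]
Multiplying $f$ and $\lambda$ by the same positive constant changes neither $t$ nor \eqref{e.key}, so we may take $\lambda=9t$. Then
\begin{equation}\label{e.t}
\log\|f\|_\infty\le\log(9t)+e^t\le2e^t ,
\end{equation}
and we must show that $|\{\Cl f>9t\}|\lesssim\|f\|_1$. This is trivial if $\|f\|_1>1$, so assume that $\|f\|_1\le1$.

Make the usual Calder\'on-Zygmund decomposition at height one. That is, let $\mathbf I$ be the collection of maximal dyadic intervals with $\avg f>1$, and let $\Omega$ be their union. Then $|\Omega|\le\|f\|_1$, and $1<\avg f\le2$ for $I\in\mathbf I$. Write $f=g+b$, where
\[
b=\sum_{I\in\mathbf I}(f-\avg f)\mathbf 1_I .
\]
We have $0\le g\le2$ and $\|g\|_1=\|f\|_1$. By Lemma~\ref{l.L2},
\begin{equation}\label{e.good}
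|\{\Cl g>t\}|\le9t^{-2}\|g\|_2^2\le2\|f\|_1 .
\end{equation}

To treat $b$, define for each $j$ the step function
\[
h_j:=\sum_{I\in\mathbf I}\avg{bW_{n_j}}\mathbf 1_I .
\]
The difference $bW_{n_j}-h_j$ vanishes off $\Omega$, and has mean zero on each $I\in\mathbf I$. A dyadic interval containing a point outside $\Omega$ contains every $I\in\mathbf I$ that it meets. Hence $E_k(bW_{n_j}-h_j)=0$ off $\Omega$ for all $k$, and \eqref{e.paley} gives
\begin{equation}\label{e.local}
|S_{n_j}b|=|T_{n_j}h_j|\qquad\text{off }\Omega .
\end{equation}

Fix $I\in\mathbf I$. If $n_j|I|<1$, then $W_{n_j}$ is constant on $I$, so $h_j=0$ there. If $n_j|I|\ge1$, then $W_{n_j}$ has mean zero on $I$, so $h_j=\avg{fW_{n_j}}$ there. It follows that $|h_j|\le2$. Moreover, Proposition~\ref{p.zyg} with $1<a\le2$, together with \eqref{e.t}, gives
\begin{equation}\label{e.square}
\sum_jh_j^2\le16e^t\,\mathbf 1_\Omega .
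\end{equation}
Now use \eqref{e.local}, apply Lemma~\ref{l.exp} to each $h_j/2$, and sum over $j$:
\[
|\{\Cl b>8t\}\setminus\Omega|\le\sum_j|\{|T_{n_j}h_j|>8t\}|\le e^{-t}\sum_j\|h_j\|_2^2\le16|\Omega| .
\]
With \eqref{e.good}, this shows that $|\{\Cl f>9t\}|\le2\|f\|_1+17|\Omega|\le19\|f\|_1$.
\end{proof}

\section{Proof of the Strong-Type Estimate (\ref{e.strong})}\label{s.strong}

We sum over the levels of $f$, in the manner of Yano \cite{Y}. Note that $\Cl f\le\sum_k\Cl f_k$ whenever $f=\sum_kf_k$ in $L^1$, since each $S_n$ is bounded from $L^1$ to $L^\infty$.

By homogeneity, it is enough to show that $\|\Cl f\|_1\lesssim1$ when
\[
\int_0^1|f|(\log_+|f|)(\log\log_+|f|)\,dx\le1 .
\]
Let $A_0=0$, and for $k\ge1$ put $A_k=\exp(e^k)$ and $f_k=f\mathbf 1_{\{A_{k-1}<|f|\le A_k\}}$. Where $f_k\ne0$ we have $\log_+|f|\ge\max(27,e^{k-1})$, and therefore
\[
\sum_{k\ge1}ke^k\|f_k\|_1\lesssim1 .
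\]
We bound $|\{\Cl f_k>\lambda\}|$ by $1$ for $\lambda<1/A_k$, and by Lemma~\ref{l.L2} for $\lambda>A_k$. In between we use Lemma~\ref{l.key}, where the double logarithm is at most $\log\log_+(A_k^2)\lesssim k$. Since $\|f_k\|_2^2\le A_k\|f_k\|_1$, this gives
\begin{align*}
\|\Cl f_k\|_1&\lesssim\frac1{A_k}+k\|f_k\|_1\int_{1/A_k}^{A_k}\frac{d\lambda}{\lambda}+\|f_k\|_2^2\int_{A_k}^\infty\frac{d\lambda}{\lambda^2}\\
&\lesssim\frac1{A_k}+ke^k\|f_k\|_1 .
\end{align*}
Summing over $k$ proves \eqref{e.strong}.

\section{Proof of the Weak-Type Estimate (\ref{e.weak})}\label{s.weak}

We prove the stronger form of the estimate, with the Orlicz function
\[
\Phi(u):=u(\log\log_+u)(\log\log\log\log_+u).
\]
The levels at which we cut $f$ are those of \cite{DP}. The pieces are added by the truncation argument that underlies the inequalities of Stein-Weiss \cite{SW} and Kalton \cite{Ka} for sums in $L^{1,\infty}$. Kalton's inequality was applied to lacunary sums in \cite{L12,DP}.

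By homogeneity, it is enough to show that $\lambda|\{\Cl f>\lambda\}|\lesssim1$ when $\int\Phi(|f|)\le1$. This is trivial for $\lambda<1$, so fix $\lambda\ge1$. Let $B_0=0$, and for $k\ge1$ put $B_k=\exp\exp(e^k)$ and $f_k=f\mathbf 1_{\{B_{k-1}<|f|\le B_k\}}$. Where $f_k\ne0$ we have $\log\log_+|f|\ge\max(3,e^{k-1})$, and therefore
\begin{equation}\label{e.levels}
\sum_{k\ge1}e^k\log(2k)\,\|f_k\|_1\lesssim1 .
\end{equation}
Set $\lambda_k=\lambda/(4k^2)$. Then $\sum_k\lambda_k\le\lambda/2$ and $\lambda_k\ge1/B_k$. As $\log\log_+(B_k^2)\lesssim e^k$, Lemma~\ref{l.key} gives
\begin{equation}\label{e.piece}
|\{\Cl f_k>s\}|\lesssim\frac{e^k\|f_k\|_1}{s},\qquad s\ge\lambda_k .
\end{equation}

Consider the truncations
\[
F_k:=\max\bigl\{0,\ \min(\Cl f_k,\lambda)-\lambda_k\bigr\}.
\]
At a point where $\Cl f>\lambda$, we have $\sum_k\min(\Cl f_k,\lambda)\ge\lambda$, and hence $\sum_kF_k\ge\lambda/2$. By \eqref{e.piece} and \eqref{e.levels},
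\begin{align*}
\frac\lambda2\,|\{\Cl f>\lambda\}|\le\sum_k\int_0^1F_k\,dx
&=\sum_k\int_{\lambda_k}^{\lambda}|\{\Cl f_k>s\}|\,ds\\
&\lesssim\sum_ke^k\log(4k^2)\,\|f_k\|_1\lesssim1 .
\end{align*}
Thus $\|\Cl f\|_{1,\infty}\lesssim\|f\|_{\Phi(L)}$, which implies \eqref{e.weak}.

\subsection*{Almost everywhere convergence}
Suppose that $\int\Phi(|f|)<\infty$, and let $R_N=f\mathbf 1_{\{|f|>N\}}$. Applying Lemma~\ref{l.L2} to the bounded function $f-R_N$, we find that almost everywhere
\[
\limsup_{j\to\infty}|S_{n_j}f-f|\le\Cl R_N+|R_N| .
\]
Since $\Phi(2u)\lesssim\Phi(u)$, dominated convergence gives $\|R_N\|_{\Phi(L)}\to0$ as $N\to\infty$. By the weak-type estimate, the right side tends to zero in measure. The left side therefore vanishes almost everywhere, and Theorem~\ref{t.main} is proved. \qed

\section{Concluding Remarks}\label{s.final}

Each logarithm in \eqref{e.key} has a single source. By Zygmund's inequality, the functions $h_j$ together carry no more $L^2$ mass than about $\log\|f\|_\infty$ copies of $\mathbf 1_\Omega$. A union bound with exponential tails then costs the logarithm of this number.

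The values of the $h_j$ on an interval $I$ are, up to sign and normalization, coefficients of the multi-frequency projections used in \cite{DL,DP}. There, the coefficients are assembled into one function, which is no longer uniformly bounded. Their individual boundedness is then recorded through the size of a collection of tiles. Keeping the $h_j$ separate is what makes tiles unnecessary. Paley's formula has been combined with a stopping time before, in the work of G\'at \cite{Ga} and Goginava \cite{Go} on arithmetic means of the sums $S_{n_j}f$.

The quadruple logarithm enters only in the summation of \S\ref{s.weak}, and our argument does not decide whether it is needed for Walsh series. For trigonometric series, Lie \cite{L17} has shown that Konyagin's conjecture is false. For particular Walsh subsequences much more is true: Weisz, Xie and Yang \cite{WXY} have recently characterized the sequences along which almost everywhere convergence holds for every integrable function.

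\end{document}
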